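\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{xpl}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}

\title[Ricci-flat metrics on crepant resolutions]{Ricci-flat K\"{a}hler metrics on crepant resolutions by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Calabi-Yau manifold, Sasaki manifold, crepant resolution, Monge-Amp\`{e}re equation, subsolution}
\subjclass{Primary 53C25, Secondary 53C55, 32W20}

\begin{document}

\begin{abstract}
We give a short proof of van Coevering's theorem that, on a crepant resolution of a Ricci-flat K\"{a}hler cone,
every compactly supported K\"{a}hler class contains a complete Ricci-flat K\"{a}hler metric asymptotic to the cone.
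The proof rests on an explicit subsolution, which is a function of the radius alone.  By the maximum principle it
bounds the potential from both sides, gives the sharp rate of convergence $r^{-2n}$, and inverts the linearized
equation.  No Sobolev inequality, Moser iteration, or Fredholm theory on weighted spaces is needed.
\end{abstract}

\maketitle

\section{Introduction}

The cone $C(S)=\R_{>0}\times S$, $\bar g=dr^2+r^2g_S$, over a compact Sasaki-Einstein manifold $(S,g_S)$ is a
Ricci-flat K\"{a}hler manifold.  Such cones are plentiful; see~\cite{BG}, and~\cite{FOW} for the toric ones.  Adding
the vertex gives a complex space $X=C(S)\cup\{o\}$, which is in general singular at $o$.  It is natural to look for
complete Ricci-flat K\"{a}hler metrics on a crepant resolution of $X$ which approach $\bar g$ at infinity.
E. Calabi~\cite{Cal} wrote down examples, and the case $X=\C^n/\Gamma$ was settled by P. Kronheimer~\cite{Kro} for $n=2$
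and by D. Joyce~\cite{Joy} in higher dimensions.

This article gives a new proof of the following theorem.  A K\"{a}hler class is any de Rham class containing
a K\"{a}hler form, with no condition at infinity.

\begin{thm}\label{thm:main}
Let $(C(S),\bar g)$ be a Ricci-flat K\"{a}hler cone of complex dimension $n\geq 2$, and let $\pi:Y\rightarrow X$ be a
crepant resolution.  Then every K\"{a}hler class in $H^2_c(Y,\R)\subset H^2(Y,\R)$ contains a complete Ricci-flat
K\"{a}hler metric $g$ such that, for all $k\geq 0$,
\begin{equation}\label{eq:asymp}
|\nabla^k(\pi_*g-\bar g)|_{\bar g}=O(r^{-2n-k})\quad\text{on }\{r\geq 1\},
\end{equation}
where $\nabla$ is the Levi-Civita connection of $\bar g$.
\end{thm}

This is the main theorem of C. van Coevering~\cite{vC1}, where the exponent is $-2n+\delta-k$ for any $\delta>0$;
see also~\cite{San}.  The removal of $\delta$ is known as well~\cite{vC2,CH}.  The same proof gives the invariance
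which is used in~\cite{vC1} for toric resolutions.

\begin{cor}\label{cor:main}
If a compact connected Lie group acts holomorphically on $Y$ and preserves $r$, then $g$ can be chosen invariant.
\end{cor}

The proof in~\cite{vC1} takes the solution of the Monge-Amp\`{e}re equation from the work of G. Tian and
S.-T. Yau~\cite{TY}, and then improves its decay with barriers near infinity.  R. Goto~\cite{Go},
van Coevering~\cite{vC2}, and R. Conlon and H.-J. Hein~\cite{CH} use the continuity method in weighted spaces, as
in~\cite{Joy}, and treat K\"{a}hler classes which are not compactly supported.  The shortest route we know of is the
one outlined in~\cite[\S\S2.2--2.3]{CH}.  There openness comes from the Fredholm theory of the Laplacian, the uniform
estimate from a global Sobolev inequality and Moser iteration with weights, and the sharp rate from a further analysis
by Green's functions or separation of variables.  Recently J. Liu~\cite{Liu} obtained a much more general existence
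theorem, for cones with singular links, by a much longer argument.

We keep the continuity method, but replace these three steps by comparison with an explicit function.  The cone form
$\bar\omega$ is not a K\"{a}hler form along the exceptional set $E$.  However, since $\pi$ is crepant, $\bar\omega^n$ is
a smooth positive volume form on all of $Y$.  So a function of $r$ whose complex Hessian is large compared with
$\bar\omega$ is a strict subsolution right up to $E$, whatever $E$ looks like.  This subsolution need not be smooth
along $E$, but the maximum principle does not see $E$, because $\log r$ is plurisubharmonic and equals $-\infty$ there.

The ingredients have precedents.  The subsolution is a modification of Calabi's ansatz~\cite{Cal}.  Radial barriers of
this kind were used for the real Monge-Amp\`{e}re equation on $\R^n$ by L. Caffarelli and Y. Li~\cite{CL}; see
also~\cite{BLZ}.  Using a subsolution as a barrier for the linearized operator is familiar from B. Guan's work on the
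Dirichlet problem~\cite{Gu}, and adding a small logarithmic pole is the device known as Tsuji's trick~\cite{Ts}.  What
appears to be new is that on a crepant resolution these give a global barrier, and that this barrier does all the
noncompact analysis.  The higher order estimates are the usual ones, and Sections~\ref{sec:crepant}
and~\ref{sec:approx} are streamlined versions of the preparations in~\cite{vC1}.

Besides linear Schauder theory and textbook complex geometry, we quote three general results, each stated where it is
used: the Grauert-Riemenschneider vanishing theorem, the pointwise Chern-Lu inequality, and the interior Evans-Krylov
estimate.  No existence theorem for a Monge-Amp\`{e}re equation is quoted.

\section{Sasaki manifolds}

Throughout, $S$ is compact and connected, $n\geq 2$, and $d^c=\frac{i}{2}(\bar\partial-\partial)$, so that
$dd^c=i\partial\bar\partial$.  For a K\"{a}hler form $\omega$ we write $\Delta_\omega u=\tr_\omega dd^cu$.
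See~\cite{BG} for the facts recalled here.

As $\bar g$ is Ricci-flat, $g_S$ is Einstein with positive constant $2n-2$.  Hence $H^1(S,\R)=0$, which is why
$H^2_c(Y,\R)$ injects into $H^2(Y,\R)$.  The dilations $r\mapsto ar$ are holomorphic and multiply $\bar g$ by $a^2$.
With $\eta=2d^c\log r$ the contact form, the K\"{a}hler form of $\bar g$ is
\[
\bar\omega=\tfrac12 dd^cr^2=r\,dr\wedge\eta+\tfrac12r^2d\eta .
\]
The two summands are the parts of $\bar\omega$ along the complex line spanned by $\partial_r$ and along its orthogonal
complement.

Put $s=r^2$.  If $G(s)$ is a smooth function and $\lambda=G'$, then
\begin{equation}\label{eq:radial}
\tfrac12dd^cG(r^2)=\tfrac12d(s\lambda\eta)=(s\lambda)'\,r\,dr\wedge\eta+\lambda\,\tfrac12r^2d\eta .
\end{equation}
Relative to $\bar\omega$ this form has the eigenvalue $(s\lambda)'$ once and the eigenvalue $\lambda$ with multiplicity
$n-1$.  Thus
\begin{equation}\label{eq:det}
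\bigl(\tfrac12dd^cG(r^2)\bigr)^n=\Bigl(\lambda^n+\frac{s}{n}(\lambda^n)'\Bigr)\,\bar\omega^n .
\end{equation}
Taking $\lambda=1/s$ shows that $\log r$ is plurisubharmonic.

\begin{xpl}\label{xpl:calabi}
For $\lambda^n=1+As^{-n}$, $A>0$, the right side of (\ref{eq:det}) is $\bar\omega^n$.  When $Y$ is the canonical bundle
of a K\"{a}hler-Einstein Fano manifold, (\ref{eq:radial}) is then Calabi's metric~\cite{Cal}.  It converges to the cone
at exactly the rate (\ref{eq:asymp}).
\end{xpl}

\section{Crepant resolutions}\label{sec:crepant}

The space $X=C(S)\cup\{o\}$ is the normal Stein space obtained by adding the vertex (cf.~\cite[\S1.3.2]{CH}).  Let
$\pi:Y\rightarrow X$ be a resolution and $E=\pi^{-1}(o)$.  We identify $Y\setminus E$ with $C(S)$.  Then $r$ is a
continuous proper function on $Y$ with zero set $E$.  The resolution is \emph{crepant} if, for some $p\geq1$, the
$p$-th pluricanonical sheaf of $X$ is invertible and pulls back to $K_Y^{p}$.  In that case $K_Y^p$ has a nowhere
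vanishing holomorphic section $\sigma$ on $U=\{r<\epsilon\}$ for some $\epsilon>0$.

\begin{lem}\label{lem:volume}
The form $\bar\omega^n$ extends to a smooth positive volume form $\mu$ on $Y$, and $\Ric(\mu)=0$.
\end{lem}
\begin{proof}
The volume forms $|\sigma|^{2/p}$ and $\bar\omega^n$ both have zero Ricci form on $U\setminus E$.  So the logarithm of
their ratio is pluriharmonic there.  Since $H^1(U\setminus E,\R)=H^1(S,\R)=0$, we have
$\bar\omega^n=|e^{F}|\,|\sigma|^{2/p}$ with $F$ holomorphic on $U\setminus E$.  As $X$ is normal and $n\geq2$, $F$
extends holomorphically over $o$, and hence over $E$.  This gives $\mu$, and $\Ric(\mu)=0$ by continuity.
\end{proof}

We use the Grauert-Riemenschneider theorem~\cite{GR} in the analytic form due to K. Takegoshi~\cite{Tak}:
\emph{if $\pi$ is a proper holomorphic map from a connected K\"{a}hler manifold $Y$ onto a reduced complex space of the
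same dimension, and $\mathbf{L}$ is a Hermitian holomorphic line bundle on $Y$ with semipositive curvature, then
$R^q\pi_*(K_Y\otimes\mathbf{L})=0$ for $q>0$.}

\begin{lem}\label{lem:potential}
If $\omega'$ is a K\"{a}hler form on $Y$ with $[\omega']\in H^2_c(Y,\R)$, then $\omega'=dd^cu$ on $Y\setminus E$ for some
smooth real function $u$ on $Y\setminus E$.
\end{lem}
\begin{proof}
The form $\mu$ is a flat metric on $\mathbf{L}=K_Y^{-1}$, so $R^1\pi_*\mathcal{O}_Y=0$.  Since $X$ is Stein, it follows
that $H^1(Y,\mathcal{O}_Y)=0$.

The class $[\omega']$ vanishes near infinity, and thus on $Y\setminus E=\R_{>0}\times S$.  So it comes from
$H^2(Y,Y\setminus E;\R)\cong H_{2n-2}(E,\R)$, which is spanned by the prime divisors $D_j\subset E$.  Therefore
$\omega'=\sum a_j\theta_j+d\alpha$, where $a_j\in\R$, $\alpha$ is a real 1-form, and $\theta_j$ is the Chern form of a
Hermitian metric on $\mathcal{O}(D_j)$.  As $d\alpha$ has type $(1,1)$, the form $\alpha^{0,1}$ is
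$\bar\partial$-closed.  Hence $\alpha^{0,1}=\bar\partial v$ and $d\alpha=dd^c(2\operatorname{Im}v)$.  Finally,
$\theta_j=-\frac{1}{2\pi}dd^c\log|\tau_j|^2$ on $Y\setminus E$, where $\tau_j$ is the section defining $D_j$.
\end{proof}

\section{Approximate metric}\label{sec:approx}

\begin{lem}\label{lem:approx}
Every K\"{a}hler class in $H^2_c(Y,\R)$ contains a K\"{a}hler form $\omega_0$ which equals $\bar\omega$ on
$\{r\geq R\}$ for some $R>0$.
\end{lem}
\begin{proof}
Let $\omega'$ and $u$ be as in Lemma~\ref{lem:potential}.  Let $\chi(s)$ be smooth, with $\chi=0$ for $s\leq2$ and
$\chi=1$ for $s\geq3$.  Choose $N>0$ so that $dd^c((1-\chi)u)+N\bar\omega>0$ on the compact set $\{2\leq s\leq3\}$.
Then choose a smooth nondecreasing function $m(s)$ with
\[
m=0\text{ on }[0,1],\quad m=Ns\text{ on }[2,3],\quad m'>0\text{ on }[3,\infty),\quad m=s\text{ for large }s.
\]
Let $G'=m/s$.  Both $\chi u$ and $G(r^2)$ are smooth on $Y$, so
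\[
\omega_0=\omega'-dd^c(\chi u)+\tfrac12dd^cG(r^2)
\]
is cohomologous to $\omega'$.  By (\ref{eq:radial}) the last term has eigenvalues $m'$ and $m/s$.  Thus
$\omega_0\geq\omega'$ for $s\leq2$, and $\omega_0>0$ for $2\leq s\leq3$ by the choice of $N$.  For $s\geq3$ only the
last term remains.  It is positive there, and equals $\bar\omega$ for large $s$.
\end{proof}

We fix $\omega_0$, which is complete and has bounded curvature, and set $\rho=(1+r^2)^{1/2}$.

Let $B\subset\C^n$ be the unit ball.  Choose finitely many holomorphic charts $\kappa:B\rightarrow Y$, each extending to
a chart on a larger ball, such that the sets $\kappa(\frac12B)$ cover $\{r\leq2R\}$, and such that the charts meeting
$\{r=2R\}$ lie in $\{r>R\}$.  We say that these have \emph{scale} $1$.  Composing those which meet $\{r=2R\}$ with the
dilation by $a>1$ gives the charts of \emph{scale} $a$.  On a chart of scale $a$ the function $\rho$ is uniformly
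comparable to $a$, and $a^{-2}\kappa^*\omega_0$ belongs to a fixed finite list of K\"{a}hler forms on $\bar B$.  The
weighted H\"{o}lder space $C^{k,\alpha}_\gamma$ is defined by the norm
\[
\|u\|_{C^{k,\alpha}_\gamma}=\sup_\kappa\, a^{-\gamma}\|u\circ\kappa\|_{C^{k,\alpha}(B)} .
\]
Since the half balls cover $Y$, replacing $B$ by $\frac12B$ gives an equivalent norm.  We take $\alpha=\frac12$
from now on.

\section{Monge-Amp\`{e}re equation}

The function $f=\log(\mu/\omega_0^n)$ is smooth on $Y$, vanishes for $r\geq R$, and satisfies $dd^cf=\Ric(\omega_0)$.
For $t\in[0,1]$ consider the equation
\begin{equation}\label{eq:MA}
\omega:=\omega_0+dd^c\phi>0,\qquad \omega^n=e^{tf}\omega_0^n,\qquad \phi\in C^{2,\alpha}_{-1}.
\end{equation}
A solution is smooth by elliptic regularity, and $\Ric(\omega)=(1-t)\Ric(\omega_0)$.  Constants below do not depend on
$t$ or $\phi$.  We will use the arithmetic-geometric mean inequality in the form
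\begin{equation}\label{eq:amgm}
\tr_{\omega_1}\omega_2-n\geq\log\frac{\omega_2^n}{\omega_1^n}
\end{equation}
for positive $(1,1)$-forms $\omega_1,\omega_2$; this is just $x-1\geq\log x$ summed over the eigenvalues.

\begin{lem}\label{lem:max}
Let $\omega$ be a K\"{a}hler form on $Y$.  Suppose $v$ is continuous on $\{r\leq L\}$, and is $C^2$ with
$\Delta_\omega v\geq0$ on $\{0<r<L\}$.  Then $v\leq\max_{r=L}v$.  In particular, if this holds for all $L$ and
$v\rightarrow0$ at infinity, then $v\leq0$ on $Y$.
\end{lem}
\begin{proof}
For $\epsilon>0$ the function $v+\epsilon\log r$ is subharmonic on $\{0<r<L\}$ and tends to $-\infty$ as
$r\rightarrow0$.  So it is at most $\max_{r=L}v+\epsilon\log L$.  Let $\epsilon\rightarrow0$, and use the continuity of
$v$ along $E$.
\end{proof}

We now construct the subsolution, by replacing $s^{-n}$ with $(1+s)^{-\beta}$ in Example~\ref{xpl:calabi}.  For
$1<\beta\leq n$ put
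\[
w=(1+s)^{-\beta}\Bigl(1-\frac{\beta}{n}\,\frac{s}{1+s}\Bigr),\qquad\text{so that }0<w\leq1 .
\]
Only the values $\beta=n$ and $\beta=\frac32$ will be needed.

\begin{lem}\label{lem:sub}
There is a continuous function $\psi$ on $Y$, smooth on $Y\setminus E$, with $-C\rho^{2-2\beta}\leq\psi\leq0$, such that
for every $t\in[0,1]$ and every solution of (\ref{eq:MA})
\begin{equation}\label{eq:key}
\Delta_\omega(\psi-\phi)\geq\tfrac12w\quad\text{on }Y\setminus E.
\end{equation}
\end{lem}
\begin{proof}
For a constant $A\geq1$ define
\[
\lambda(s)=\bigl(1+A(1+s)^{-\beta}\bigr)^{1/n},\qquad \psi=-\frac12\int_{r^2}^\infty(\lambda(s)-1)\,ds .
\]
The bounds on $\psi$ follow from $0\leq\lambda-1\leq A(1+s)^{-\beta}$.  By (\ref{eq:radial}) and (\ref{eq:det}), the
eigenvalues of $\bar\omega+dd^c\psi$ relative to $\bar\omega$ are $\lambda$ and $(1+Aw)/\lambda^{n-1}$, and their product
with multiplicities is $1+Aw$.  We claim that for large $A$
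\begin{equation}\label{eq:sub}
\omega_0+dd^c\psi>0\quad\text{and}\quad(\omega_0+dd^c\psi)^n\geq(1+w)\,e^{tf}\omega_0^n\quad\text{on }Y\setminus E.
\end{equation}
For $r\geq R$ this is clear, since $\omega_0=\bar\omega$ and $f=0$.  For $0<r\leq R$ we have $w\geq c>0$ and
$cA\leq\lambda^n\leq2A$, with $c$ independent of $A$.  So both eigenvalues are at least $\frac{c}{2}A^{1/n}$.  Hence we
can fix $A$ so that $dd^c\psi\geq M\bar\omega$ on this set, where $M^n=2e^{\max|f|}$.  Then
\[
(\omega_0+dd^c\psi)^n\geq M^n\bar\omega^n=M^ne^f\omega_0^n\geq2e^{tf}\omega_0^n ,
\]
which proves (\ref{eq:sub}).  Now (\ref{eq:amgm}) gives
\[
\Delta_\omega(\psi-\phi)=\tr_\omega(\omega_0+dd^c\psi)-n\geq\log(1+w)\geq\tfrac12w. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:C0}
Let $K=2\max(|f|/w)$.  Every solution of (\ref{eq:MA}) satisfies
\[
\psi\leq\phi\leq-K\psi .
\]
In particular, taking $\beta=n$, we have $|\phi|\leq C\rho^{2-2n}$.
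\end{prop}
\begin{proof}
The constant $K$ is finite because $f$ has compact support.  The lower bound is Lemma~\ref{lem:max} applied to
$\psi-\phi$.  Next, (\ref{eq:key}) for the solution $\phi=0$ at $t=0$ reads $\Delta_{\omega_0}\psi\geq\frac12w$, while
(\ref{eq:amgm}) gives $\Delta_{\omega_0}\phi\geq tf\geq-\frac12Kw$.  So Lemma~\ref{lem:max} applies to $\phi+K\psi$ and
the metric $\omega_0$.
\end{proof}

The same barrier inverts the linearized operator.

\begin{prop}\label{prop:linear}
For every solution of (\ref{eq:MA}), $\Delta_\omega:C^{2,\alpha}_{-1}\rightarrow C^{0,\alpha}_{-3}$ is an isomorphism.
\end{prop}
\begin{proof}
It is injective by the maximum principle.  Take $\beta=\frac32$, so that $w\geq\frac14\rho^{-3}$, and put
$b=\phi-\psi$.  By Proposition~\ref{prop:C0} and (\ref{eq:key}),
\[
0\leq b\leq C\rho^{-1},\qquad \Delta_\omega b\leq-\tfrac18\rho^{-3}\quad\text{on }Y\setminus E.
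\]
Given $h\in C^{0,\alpha}_{-3}$, let $H=\sup\rho^3|h|$, and solve the linear Dirichlet problem $\Delta_\omega u_L=h$ on
$\{r<L\}$, $u_L=0$ on $\{r=L\}$.  Lemma~\ref{lem:max} applied to $\pm u_L-8Hb$ gives $|u_L|\leq8Hb$.  By the interior
Schauder estimates~\cite[Ch.~6]{GT}, a subsequence converges in $C^2_{\mathrm{loc}}$ as $L\rightarrow\infty$ to a solution
of $\Delta_\omega u=h$ with $|u|\leq CH\rho^{-1}$.  In the charts of scale $a$ the operators $a^2\Delta_\omega$ are
uniformly elliptic with coefficients uniformly bounded in $C^{0,\alpha}$.  So the same estimates give
$u\in C^{2,\alpha}_{-1}$, and the inverse is bounded by the open mapping theorem.
\end{proof}

The remaining estimates follow the pattern of Yau's~\cite{Yau}; the Chern-Lu inequality is used along the same path
in~\cite{dB}.  We need two local facts.
\begin{enumerate}
\item[(i)] \emph{The Chern-Lu inequality} (\cite{Lu}, \cite[Prop.~7.1]{JMR}).  Let $\omega,\omega_0$ be K\"{a}hler forms and
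$C_0\geq0$.  Suppose that $\Ric(\omega)\geq-C_0\omega_0$ and that the holomorphic bisectional curvature of $\omega_0$ is
at most $C_0$.  Then $T=\tr_\omega\omega_0$ satisfies $\Delta_\omega\log T\geq-\Lambda T$, where $\Lambda\geq0$ depends only
on $C_0$ and $n$.
\item[(ii)] \emph{The Evans-Krylov estimate}, in the form of~\cite[Thm.~1.1]{Wa}.  If $v$ is a smooth plurisubharmonic
function on $B$ with $\det(v_{j\bar k})=e^F$, and $|v|$, $\sum v_{j\bar j}$ and $\|F\|_{C^1}$ are at most $C_0$, then
$\|v\|_{C^{2,\alpha}(B')}\leq C(C_0,n,B')$ for every ball $B'\Subset B$.
\end{enumerate}

\begin{prop}\label{prop:higher}
Every solution of (\ref{eq:MA}) satisfies $C^{-1}\omega_0\leq\omega\leq C\omega_0$, and
$\|\phi\|_{C^{k,\alpha}_{2-2n}}\leq C_k$ for all $k\geq0$.
\end{prop}
\begin{proof}
Since $\Ric(\omega)=(1-t)\Ric(\omega_0)$, (i) applies with a uniform $\Lambda$.  As $\Delta_\omega\phi=n-T$, the function
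$Q=\log T-(\Lambda+1)\phi$ satisfies
\[
\Delta_\omega Q\geq T-(\Lambda+1)n .
\]
At infinity $Q\rightarrow\log n$.  So either $Q\leq\log n$ everywhere, or $Q$ attains its maximum, at a point where
$T\leq(\Lambda+1)n$.  In both cases the bound on $\phi$ from Proposition~\ref{prop:C0} gives $T\leq C$ on $Y$.  Thus
$\omega\geq C^{-1}\omega_0$, and the upper bound follows from $\omega^n=e^{tf}\omega_0^n$.

In a chart of scale $a$ write $a^{-2}\kappa^*\omega_0=dd^cv_0$, with $v_0$ from a fixed finite list of smooth functions
on $\bar B$.  Then $v=v_0+a^{-2}\phi\circ\kappa$ satisfies the hypotheses of (ii) uniformly, and
$F=tf\circ\kappa+\log\det((v_0)_{j\bar k})$ is uniformly bounded in every $C^k$.  By (ii), and the Schauder estimates for
the differentiated equation, $v$ is uniformly bounded in every $C^k(\frac34B)$.  This settles the charts of scale $1$.
On the other charts $f=0$, so
\[
dd^c(\phi\circ\kappa)\wedge\sum_{j=0}^{n-1}(dd^cv)^j\wedge(dd^cv_0)^{n-1-j}=0 .
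\]
This is a uniformly elliptic linear equation for $\phi\circ\kappa$, whose coefficients are uniformly bounded in every
$C^k(\frac34B)$.  The Schauder estimates and Proposition~\ref{prop:C0} give
\[
\|\phi\circ\kappa\|_{C^{k,\alpha}(\frac12B)}\leq C_k\sup_B|\phi\circ\kappa|\leq C_k'\,a^{2-2n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the set of $t\in[0,1]$ for which (\ref{eq:MA}) has a solution.  It contains $0$.  The map
\[
\R\times C^{2,\alpha}_{-1}\rightarrow C^{0,\alpha}_{-3},\qquad
(t,\phi)\mapsto\frac{(\omega_0+dd^c\phi)^n}{\omega_0^n}-e^{tf},
\]
is smooth, and at a solution its derivative in $\phi$ is $e^{tf}\Delta_\omega$.  So $I$ is open in $[0,1]$ by
Proposition~\ref{prop:linear} and the implicit function theorem.  If $t_j\in I$ and $t_j\rightarrow t$, then by
Proposition~\ref{prop:higher} a subsequence of the solutions converges in $C^\infty_{\mathrm{loc}}$.  The limit obeys the
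same bounds, so it lies in $C^{2,\alpha}_{2-2n}\subset C^{2,\alpha}_{-1}$ and solves (\ref{eq:MA}) at $t$.  Thus $I$ is
closed, and $1\in I$.

At $t=1$ the form $\omega=\omega_0+dd^c\phi$ lies in the given class and is Ricci-flat.  It is complete because
$\omega\geq C^{-1}\omega_0$.  For $r\geq R$ we have $\omega-\bar\omega=dd^c\phi$, and $\phi\in C^{k+2,\alpha}_{2-2n}$ for
all $k$.  This is (\ref{eq:asymp}).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The group preserves $\bar\omega=\frac12dd^cr^2$ and, being connected, acts trivially on cohomology.  After averaging we
may therefore assume that $\omega_0$, and hence $f$, is invariant.  If $\phi'$ is the pull-back of the solution $\phi$ by
a group element, then $\phi'$ tends to zero at infinity and $(\omega_0+dd^c\phi')^n=\omega^n$.  So
$\Delta_\omega(\phi'-\phi)\geq0$ by (\ref{eq:amgm}), and $\phi'\leq\phi$ by Lemma~\ref{lem:max}.  Exchanging the two
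gives $\phi'=\phi$.
\end{proof}

\end{document}
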